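\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\d{{\,\rm d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Observability without analyticity]{Observability without analyticity for fractional heat equations on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study observability for the equation $\partial_tu+(-\Delta)^{s/2}u=a(t,x)u$ on $\R^n$ when the potential is only bounded and measurable. First, for $1<s<2$ we prove that a measurable set is observable if and only if it is thick, with a cost of the optimal order for small times. Second, we show that this does not extend to all $s>1$. For every large even $s$ and every $n\ge3$, there are a bounded complex potential and a thick set for which observability fails.
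\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda^s=(-\Delta)^{s/2}$. We are concerned with the observability inequality
\begin{equation}\label{obs}
\int_{\R^n}|u(T,x)|^2\d x\le C_{\rm obs}\int_0^T\int_E|u(t,x)|^2\d x\d t
\end{equation}
for all solutions of the fractional heat equation
\begin{equation}\label{heat}
\partial_tu+\Lambda^su=a(t,x)u\quad\text{in }(0,T)\times\R^n,\qquad u(0)=u_0\in L^2(\R^n).
\end{equation}
A measurable set $E\subset\R^n$ is \emph{thick} if there are $L,\gamma>0$ such that $|E\cap Q|\ge\gamma|Q|$ for all cubes $Q$ of side $L$. When $a=0$, thickness is equivalent to \eqref{obs} for $s=2$ \cite{EV,WWZZ} and for all $s>1$ \cite{AB}. It is not sufficient for $s<1$ \cite{Ko}.

Wang and Zhang \cite[Theorem 1.3]{WZ} proved \eqref{obs} for thick sets and all $s>1$ under the analyticity assumption
\begin{equation}\label{ana}
\sup_{t,x}|\partial_x^\alpha a(t,x)|\le C R^{-|\alpha|}\alpha!,\qquad \alpha\in\mathbb N^n.
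\end{equation}
For $s=2$ this assumption is now known to be unnecessary. Bounded potentials were treated in \cite{DWZ} for sets containing equidistributed balls, and in \cite{LBM} for thick sets when $a$ is independent of $t$. Recently Wang and Zhang \cite{WZ2} obtained observability from thick sets, even moving ones, for all real bounded $a(t,x)$; see also \cite{Zh} for an interval. Their proof uses the Gaussian frequency function of the heat operator.

It is natural to ask whether \eqref{ana} can be replaced by $a\in L^\infty$ for every $s>1$. Our first result says that it can for $1<s<2$.

\begin{theorem}\label{thm-ob}
Let $1<s<2$, $n\ge1$, $T>0$ and $a\in L^\infty((0,T)\times\R^n;\C)$.
\begin{itemize}
\item[(i)] If $E$ is thick, then \eqref{obs} holds with
\begin{equation}\label{cost}
C_{\rm obs}=\exp\Big\{C\Big(1+T^{-\frac1{s-1}}+\|a\|_\infty^{\frac2{2s-1}}\Big)\Big\},\qquad C=C(n,s,E).
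\end{equation}
\item[(ii)] If \eqref{obs} holds for a measurable set $E$, then $E$ is thick.
\end{itemize}
\end{theorem}

The power of $T$ in \eqref{cost} is optimal, even for $a=0$; see Remark \ref{rem-sharp}.\footnote{The exponent is printed as $s-1$ in Theorem 1.3 of the arXiv version of \cite{WZ}. The proof given there yields $1/(s-1)$.} Our second result says that the answer for the whole range $s>1$ is negative.

\begin{theorem}\label{thm-no}
For every sufficiently large even integer $s$ there is a closed periodic set $Z\subset\R^3$ of positive measure such that the following hold for every $T>0$.
\begin{itemize}
\item[(i)] There are $a\in L^\infty((0,T)\times\R^3;\C)$ and $u\in C^s([0,T]\times\R^3)$, both periodic in $x$, with
$$\partial_tu+\Lambda^su=au,\qquad u=0\ \text{ on }[0,T]\times Z,\qquad u(T,\cdot)\not\equiv0.$$
\item[(ii)] For this potential and every $n\ge3$, the inequality \eqref{obs} fails for the thick set $E=Z\times\R^{n-3}$.
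\end{itemize}
\end{theorem}

We do not settle the other cases with $s>2$. Nor do we know whether the potential in Theorem \ref{thm-no} can be real, or whether the power of $\|a\|_\infty$ in \eqref{cost} is optimal.

The proofs in \cite{WZ,WZ2} pass through an interpolation inequality at a single time. In the setting of Theorem \ref{thm-ob} that inequality is false (Remark \ref{rem-one}). We regard the solution instead as a function of $x$ with values in an $L^2$ space in time, and prove a Logvinenko--Sereda type inequality for it (Theorem \ref{thm-LS}). The main step is that the doubling index of its Caffarelli--Silvestre extension \cite{CS} is almost monotone, uniformly in the time frequency.

Several ideas are borrowed. The reduction of a doubling index by subdivision, with the help of Cauchy uniqueness, is due to Logunov and Malinnikova \cite{Lo,LM}; it is combined with Carleman estimates in \cite{MZ}. Reducing a frequency to a bounded value on a small cube and summing over good cubes is also the scheme of \cite{WZ2}. For stationary fractional equations, Carleman estimates for the extension and uniqueness from measurable sets appear in \cite{Ru,GRSU}. The telescoping argument is that of \cite{Mi}. The counterexample uses H\"ormander's approximate solutions \cite[Chapter VI]{Ho}, superposed in the spirit of the examples of Cohen and Pli\'s. Its averaging over many scales is akin to that in \cite{BW}.

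The letters $c,C$ denote positive constants which may change from line to line. In Section 2 we prove Carleman estimates, and in Section 3 we deduce Theorem \ref{thm-LS}. Theorem \ref{thm-ob} is proved in Section 4. Section 5, which is independent of the others, contains the proof of Theorem \ref{thm-no}.

\section{Carleman estimates}

\subsection{Preliminaries}
In Sections 2--4 we fix $1<s<2$ and put $\sigma=s/2$. In terms of modified Bessel functions, let
\begin{gather*}
A(k)=\Gamma(1-\sigma)(k/2)^\sigma I_{-\sigma}(k),\qquad D(k)=\Gamma(1-\sigma)(2k)^{-\sigma}I_\sigma(k),\\
\psi(k)=A(k)-k^sD(k)=2^{1-\sigma}\Gamma(\sigma)^{-1}k^\sigma K_\sigma(k).
\end{gather*}
The functions $A,D$ are even and entire, and $0<\psi\le1$ on $[0,\infty)$. The classical asymptotics give
\begin{equation}\label{bessel}
\begin{aligned}
|A(k)|+|k|^s|D(k)|&\le C(1+|k|)^{\frac{s-1}2}e^{|\re k|},&&k\in\C,\\
|\psi(k)|&\le C(1+|k|)^{\frac{s-1}2},&&\re k\ge0.
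\end{aligned}
\end{equation}
Put $m(y)=y^{1-s}/(sD(0))$. Then $A(ky)$ and $y^sD(ky)$ solve $(mf')'=k^2mf$, with data $(f,mf')|_{y=0}$ equal to $(1,0)$ and $(0,1)$ respectively.

We write $X=(x,y)\in\R^n\times[0,\infty)$, and $B_r^+(x)$ for the half ball of radius $r$ centered at $(x,0)$. For a function of $X$, $\|\cdot\|_O$ is the norm of $L^2(O,m\d X)$. For a function of $x$, it is the norm of $L^2(O)$. We omit $O$ when it is the whole domain. If $V\in H^1(m\d X)$ has trace $v$ at $y=0$, then integration in $y$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{trace}
\|v\|^2\le Ch^s\|\partial_yV\|^2+Ch^{s-2}\|V\|^2,\qquad h>0.
\end{equation}
For $z\in\C$ we consider the Robin problem
\begin{equation}\label{robin}
\int m\nabla V\cdot\nabla\eta\d X+z\int v\,\eta(x,0)\d x=\int mg\eta\d X+\int F\eta(x,0)\d x
\end{equation}
for all compactly supported $\eta\in H^1(m\d X)$. If $v\in H^s(\R^n)$, its extension $U(\cdot,y)=\psi(y\Lambda)v$ solves \eqref{robin} with $g=0$ and $F=(\Lambda^s+z)v$; see \cite{CS}.

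Let $\phi(x)=|x|^{-\beta}$ with $0<\beta\le1$. We need the classical Carleman estimate with a spectral parameter.

\begin{lemma}\label{lem-car}
Let $d\ge1$ and $\kappa>0$. There are $c,C>0$ such that, if $\tau\ge C$ and $\re\lambda\le c\tau^2-\kappa|\lambda|$, then
$$(\tau^2+|\lambda|)\|e^{\tau\phi}W\|_{L^2(\R^d)}\le C\tau^{1/2}\|e^{\tau\phi}(\Delta+\lambda)W\|_{L^2(\R^d)}$$
for all $W\in H^2(\R^d)$ supported in $\{1/4\le|x|\le5\}$.
\end{lemma}
\begin{proof}
Let $w=e^{\tau\phi}W$. The conjugated operator is $\mathcal S+\mathcal A$, where $\mathcal S=\Delta+\tau^2|\nabla\phi|^2+\re\lambda$ and $\mathcal A=-2\tau\nabla\phi\cdot\nabla-\tau\Delta\phi+i\im\lambda$. Computing $[\mathcal S,\mathcal A]$, we find
$$\|(\mathcal S+\mathcal A)w\|^2\ge\|\mathcal Sw\|^2+4\tau\int\big(\phi''(\nabla w,\nabla\bar w)+\tau^2\phi''(\nabla\phi,\nabla\phi)|w|^2\big)-C\tau\|w\|^2.$$
With $h=\beta|x|^{-\beta-2}$ we have $\phi''\ge-hI$, $\phi''(\nabla\phi,\nabla\phi)=(1+\beta)h|\nabla\phi|^2$ and
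$$\int h|\nabla w|^2\le\int h(\tau^2|\nabla\phi|^2+\re\lambda)|w|^2+C\|w\|\|\mathcal Sw\|+C\|w\|^2.$$
Hence $\tau^3\|w\|^2\le C\|(\mathcal S+\mathcal A)w\|^2$ if $c$ is small and $\tau$ is large. This suffices when $|\lambda|/\tau^2$ is bounded. Otherwise we use $-\re\langle(\mathcal S+\mathcal A)w,w\rangle\ge(\kappa|\lambda|-C\tau^2)\|w\|^2$.
\end{proof}

\subsection{An estimate up to the boundary}
Let $\mu\ge1$ and $|\re z|\le\mu^s$. No bound on $\im z$ is assumed, and all constants are independent of $\mu$ and $z$. The function
$$\Psi_\lambda(y)=A(\sqrt\lambda y)+zy^sD(\sqrt\lambda y)$$
is entire in $\lambda$. The next lemma reduces \eqref{robin} to Helmholtz equations to which Lemma \ref{lem-car} applies.

\begin{lemma}\label{lem-nu}
There is a locally finite complex measure $\nu$, supported in $\{\re\lambda\le C\mu^2-\kappa|\lambda|\}$ with $\kappa=\kappa(s)>0$, such that
\begin{equation}\label{rep}
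\frac{\psi(\sqrt ty)}{t^\sigma+z}=\int\frac{\Psi_\lambda(y)}{t-\lambda}\d\nu(\lambda),\qquad0\le y\le1,
\end{equation}
for all $t>0$ with at most one exception. Moreover, for $\tau\ge1$,
\begin{equation}\label{nubound}
\int\frac{\d|\nu|}{\tau^2+|\lambda|}\le C\tau^{-s},\qquad
\int\frac{\sup_{0\le y\le1}|\Psi_\lambda(y)|}{\tau^2+|\lambda|}\d|\nu|\le Ce^{C\mu}\tau^{1-s}.
\end{equation}
\end{lemma}
\begin{proof}
We choose a cut $\Gamma$ from $0$ to $-\infty$ and continue $\lambda^\sigma$ from $(0,\infty)$ to $\C\setminus\Gamma$. Since $\sigma<1$, the function $\lambda^\sigma+z$ has at most one zero $\lambda_z$ there. Let $C_0=C_0(s)$ be large.

{\bf Case (1): $|z|\ge C_0\mu^s$.} Take $\Gamma=(-\infty,0]$. Here $|\arg(-z)|$ is close to $\pi/2$, and hence away from $\pi\sigma$. Also $|\arg\lambda_z|$ is close to $\pi/s>\pi/2$, so $\re\lambda_z\le-\kappa|\lambda_z|$.

{\bf Case (2): $|z|<C_0\mu^s$.} Let $R^\sigma=2C_0\mu^s$. Choose $|\vartheta|\le\pi/4$ so that both rays $e^{i\sigma(\vartheta\pm\pi)}\R_+$ make an angle at least $c$ with $-z$. Let $\Gamma$ consist of the segment $[0,-Re^{i\vartheta}]$, the short circular arc from its end to $-R$, and $(-\infty,-R]$. Here $|\lambda_z|\le R$.

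In both cases, $|\lambda^\sigma+z|\ge c(|\lambda|^\sigma+|z|)$ and $|\re\sqrt\lambda|\le C\mu$ on the two sides of $\Gamma$. The function
$$\frac{\psi(\sqrt\lambda y)}{\lambda^\sigma+z}=\frac{\Psi_\lambda(y)}{\lambda^\sigma+z}-y^sD(\sqrt\lambda y)$$
is $O(|\lambda|^{-\sigma})$ at $0$ and $O(|\lambda|^{-(s+1)/4})$ at infinity. Its jump across $\Gamma$ and its residue at $\lambda_z$ are those of $(\lambda^\sigma+z)^{-1}$ multiplied by $\Psi_\lambda(y)$. Cauchy's formula therefore gives \eqref{rep}. The measure $\nu$ has a density on $\Gamma$ bounded by $C|\lambda|^\sigma(|\lambda|^\sigma+|z|)^{-2}$, and an atom of size $\sigma^{-1}|\lambda_z|^{1-\sigma}$ at $\lambda_z$. By \eqref{bessel},
$$|\Psi_\lambda(y)|\le Ce^{C\mu}(1+|\lambda|)^{\frac{s-1}4}(1+|z||\lambda|^{-\sigma})$$
on the support of $\nu$; at the pole in Case (1) we use $\Psi_{\lambda_z}(y)=\psi(\sqrt{\lambda_z}y)$. Integration gives \eqref{nubound}.
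\end{proof}

\begin{proposition}\label{prop-car}
Let $V\in H^1(m\d X)$, $g\in L^2(m\d X)$ and $F\in L^2(\R^n)$ satisfy \eqref{robin} and be supported in $\{1/4\le|x|\le5,\ y\le1\}$. Then for $\tau\ge C\mu$,
\begin{align}
\tau^{s-\frac12}\|e^{\tau\phi(x)}v\|&\le C\|e^{\tau\phi(x)}F\|+C\tau e^{C\mu}\|e^{\tau\phi(x)}g\|,\label{car1}\\
\|e^{\tau\phi(x)}V\|&\le C\tau\|e^{\tau\phi(x)}v\|+C\|e^{\tau\phi(x)}g\|.\label{car2}
\end{align}
\end{proposition}
\begin{proof}
Let $W_\lambda=\int mV\Psi_\lambda\d y$. Testing \eqref{robin} with $\eta(x)\Psi_\lambda(y)$ and with $e^{-ix\cdot\xi}\psi(|\xi|y)$, we get
$$-(\Delta+\lambda)W_\lambda=F+\int mg\Psi_\lambda\d y,\qquad
(|\xi|^s+z)\widehat v=\widehat F+\int m\widehat g\,\psi(|\xi|y)\d y.$$
By \eqref{rep} with $t=|\xi|^2$, it follows that $v=\int W_\lambda\d\nu(\lambda)$. Each $W_\lambda$ is supported in the annulus. Thus Lemma \ref{lem-car} and \eqref{nubound} show that this integral converges in $L^2$ and that \eqref{car1} holds.

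Next, let $\mathcal T_\rho V=\int mVy^sD(i\sqrt\rho y)\d y$ for $\rho>0$. In the same way, $(\rho-\Delta)\mathcal T_\rho V=v+\mathcal T_\rho g$. Since $y^sD(i\sqrt\rho y)=c\rho^{-\sigma/2}y^\sigma J_\sigma(\sqrt\rho y)$, the Plancherel theorem for the Hankel transform reads
$$\int m|V|^2\d y=c\int_0^\infty|\mathcal T_\rho V|^2\rho^\sigma\d\rho.$$
We apply Lemma \ref{lem-car} to $\mathcal T_\rho V$, square, and integrate against $\rho^\sigma\d\rho$. Since $\int_0^\infty\tau(\tau^2+\rho)^{-2}\rho^\sigma\d\rho=C\tau^{s-1}$, this gives \eqref{car2}.
\end{proof}

\section{Quantitative unique continuation for a differential inequality}

Let $\mathcal H=L^2(\Omega)$ be separable, with $\Omega$ a $\sigma$-finite measure space, and write $|\cdot|$ for its norm. For $\mu\ge1$, we say that $v\in H^s(\R^n;\mathcal H)$ belongs to $\mathcal V_\mu$ if there is a measurable $z:\Omega\to\C$ with
\begin{equation}\label{class}
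|\re z|\le\mu^s\ \text{ on }\Omega,\qquad|(\Lambda^s+z)v(x)|\le\mu^{s-\frac12}|v(x)|\ \text{ for a.e. }x.
\end{equation}

\begin{theorem}\label{thm-LS}
If $E$ is thick, there is $C_*=C_*(n,s,E)$ such that $\|v\|\le e^{C_*\mu}\|v\|_E$ for all $\mu\ge1$ and $v\in\mathcal V_\mu$.
\end{theorem}

Fix $0\ne v\in\mathcal V_\mu$ and let $U$ be its extension. Replacing $z$ by $r^sz$, we see that
\begin{equation}\label{scale}
v(x_0+r\,\cdot)\in\mathcal V_{\max\{1,r\mu,r^2\mu\}}.
\end{equation}
For a real Lipschitz function $\chi$ with compact support, testing with $\chi^2\bar U$ gives $\|\nabla(\chi U)\|^2\le\|U\nabla\chi\|^2+2\mu^s\|\chi v\|^2$. By \eqref{trace} with $h=c/\mu$,
\begin{equation}\label{cacc}
\|\nabla(\chi U)\|^2+\mu^s\|\chi v\|^2\le C\|U\nabla\chi\|^2+C\mu^2\|\chi U\|^2.
\end{equation}
Define
$$S(x,r)=\|U\|_{B_r^+(x)},\qquad N(x;r,R)=\log\frac{S(x,R)}{S(x,r)},\qquad N(x,r)=N(x;r,8r).$$
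Here $S>0$, because $U$ is real analytic in $y>0$. We write $S(r)=S(0,r)$.

\subsection{The doubling index}

\begin{lemma}\label{lem-mono}
For every $\eps>0$ we have $N(0;1,2)\le(1+\eps)N(0;2,4)+C_\eps\mu$.
\end{lemma}
\begin{proof}
Fix $\beta$ with $2^\beta<1+\eps$, and a small $\delta>0$. In the upper half space let $\mathcal R=\{1\le|X|\le4-2\delta\}$ and $\mathcal R'=\{1-2\delta\le|X|\le4\}$. We use the weights
$$\phi_0=|x|^{-\beta}\quad(y\le\delta),\qquad\phi_1=|X-(0,\delta)|^{-\beta}+2\varsigma.$$
Choose $\varsigma\in(0,\delta)$ small, and then $\delta'\in(\delta/2,\delta)$ close to $\delta$, so that on $\mathcal R'$
$$\phi_1\le\phi_0-\varsigma\ \text{ if }y\le\delta/2,\qquad\phi_0\le\phi_1-\varsigma\ \text{ if }\delta'\le y\le\delta.$$
Both weights equal $|X|^{-\beta}+O(\delta)$. With a large absolute constant $C_0$, put
\begin{gather*}
I_0=\|e^{\tau\phi_0}U\|_{\mathcal R\cap\{y<\delta/2\}},\qquad I_1=\|e^{\tau\phi_1}U\|_{\mathcal R\cap\{y>\delta/2\}},\\
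I=e^{C_0\delta\tau}\big(e^\tau S(1)+e^{4^{-\beta}\tau}S(4)\big).
\end{gather*}
Let $\chi$ be a smooth radial cutoff, equal to $1$ on $\mathcal R$ and supported in $\{1-\delta\le|X|\le4-\delta\}$. Let $\chi_0(y)$ fall from $1$ to $0$ inside $(\delta',\delta)$, and let $\chi_1(y)$ rise from $0$ to $1$ inside $(\delta/4,\delta/2)$. Since $\partial_y\chi=O(y)$, the function $V_i=\chi\chi_iU$ solves \eqref{robin} with a source $g_i$ which is bounded by $C(|U|+|\nabla U|)$ and vanishes off the support of $\nabla(\chi\chi_i)$. We apply \eqref{cacc} to $e^{\tau\phi_i}$ times a cutoff near this support. For $\tau\ge\mu$ we get
$$\|e^{\tau\phi_i}g_i\|\le C\tau(I+e^{-\varsigma\tau}I_{1-i}),\qquad i=0,1.$$

For $V_0$ we have $F=\chi(\Lambda^s+z)v$. Apply Proposition \ref{prop-car} at almost every point of $\Omega$ and take $L^2(\Omega)$ norms. By \eqref{class}, the term with $F$ is absorbed when $\tau\ge C\mu$. Hence $I_0\le C\tau^2e^{C\mu}\|e^{\tau\phi_0}g_0\|$.

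For $V_1$ we have $|\Delta(\sqrt mV_1)|\le C(|g_1|+|V_1|)$. So Lemma \ref{lem-car} with $d=n+1$ and $\lambda=0$ gives $I_1\le C\|e^{\tau\phi_1}g_1\|$.

Adding these bounds, we find $I_0+I_1\le e^{\delta\tau}I$ for $\tau\ge C'\mu$, where $C'$ depends on $\beta,\delta$. Consequently
$$S(2)\le e^{\alpha_1\tau}S(1)+e^{-\alpha_2\tau}S(4),\qquad\tau\ge C'\mu,$$
with $\alpha_1=1-2^{-\beta}+O(\delta)$ and $\alpha_2=2^{-\beta}-4^{-\beta}+O(\delta)$. For small $\delta$ we have $0<\alpha_1/\alpha_2\le1+\eps$. Now take $\tau=\alpha_2^{-1}\log(2S(4)/S(2))+C'\mu$.
\end{proof}

\begin{lemma}\label{lem-layer}
For $0<h<1$ and $\mathcal L=\|U\|_{B_1^+\cap\{y<h\}}$, we have
$$\log(S(1)/\mathcal L)\le11N(0;1/16,1)+C_h.$$
\end{lemma}
\begin{proof}
Multiply $\sqrt mU$ by a cutoff which equals $1$ on $\{|X|\le2/3,\ y\ge h/2\}$ and is supported in $\{|X|\le5/6,\ y\ge h/4\}$. Apply Lemma \ref{lem-car} with the weight $|X+(0,1)|^{-1}$. This weight is at most $1$, at least $16/17$ on $B^+_{1/16}$, and at most $3/\sqrt{13}$ for $|X|\ge2/3$. With the interior Caccioppoli inequality we obtain
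$$S(1/16)\le C_h\big(e^\tau\mathcal L+e^{-\tau/10}S(1)\big),\qquad\tau\ge C_h.$$
Take $\tau=10\log(2C_hS(1)/S(1/16))+C_h$.
\end{proof}

Fix a negative power $\rho$ of $2$ with $\rho\sqrt n\le1/4$. We write $\langle f\rangle_Q$ for the mean of $f$ over $Q$.

\begin{lemma}\label{lem-contr}
There are $0<\vartheta<q<1$ and $C$, depending only on $n,s$, with $\vartheta$ a power of $2$, such that for $Q=[-\rho,\rho]^n$,
$$\langle N(\cdot,\vartheta)\rangle_Q\le q\langle N(\cdot,1)\rangle_Q+C\mu.$$
\end{lemma}
\begin{proof}
Let $h=2^{-J}<\rho$, $\vartheta=h/16$ and $0<\eps\le1$. In this proof $\mathcal E$ stands for any term $C(J,\eps)\mu$, while $C,C_1$ are independent of $J,\eps$. Iterating Lemma \ref{lem-mono} with a smaller $\eps$, and using \eqref{scale}, we have
\begin{equation}\label{mono}
N(x;r,2r)\le(1+\eps)N(x;r',2r')+\mathcal E
\end{equation}
for all $x$ and all dyadic $h/32\le r\le r'\le4$. Put $N_*=N(0;2,4)$. Then $N(0;\rho/16,4)\le CN_*+\mathcal E$. For $x\in Q$, inclusions of balls give $N_*\le N(x,1)$ and $N(x;1,2)\le N(0;1/2,4)$. Thus
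\begin{equation}\label{two}
N(x,\vartheta)\le C_1N_*+\mathcal E,\qquad N(x,\vartheta)\le(1+\eps)N(x,1)+\mathcal E,\qquad x\in Q.
\end{equation}

The layer $B_\rho^+\cap\{y<h/2\}$ is covered by $C(J)$ half balls $B_h^+(x)$ with $x\in Q$. By Lemma \ref{lem-layer} at scale $\rho$, one of the centers, say $x_1$, satisfies $N(x_1;h,1)\le CN_*+\mathcal E$. The left side is a sum of $J$ dyadic increments. Applying \eqref{mono} to the smallest of them, we get
$$N(x_1;h/32,h)\le CJ^{-1}N_*+\mathcal E\le\tfrac12N_*+\mathcal E,$$
where we now fix $J$ large. Therefore $N(x,\vartheta)+N_*/2\le N(x,1)+\mathcal E$ for $x\in Q$ with $|x-x_1|\le h/32$. These points fill at least a fraction $p=p(J)>0$ of $Q$. With \eqref{two} this yields
$$\Big(1+\frac p{2C_1}\Big)\langle N(\cdot,\vartheta)\rangle_Q\le\langle N(\cdot,\vartheta)\rangle_Q+\frac p2N_*+\mathcal E\le(1+\eps)\langle N(\cdot,1)\rangle_Q+\mathcal E.$$
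Choose $\eps<p/(2C_1)$. We may enlarge $q$ so that $q>\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-LS}}
On balls with bounded doubling index we shall use a scalar estimate.

\begin{lemma}\label{lem-base}
For $\gamma,\eps>0$ there is $C$ with the following property. Let $\omega\in\R$, and let $V\in H^1(B_4^+,m\d X)$ satisfy \eqref{robin} with $z=i\omega$ and $g=0$, for test functions supported in $|X|<4$. If $E'\subset B_1$ and $|E'|\ge\gamma|B_1|$, then
$$\|V\|_{B_1^+}\le\eps\|V\|_{B_4^+}+C(1+|\omega|)\|v\|_{E'}+C\|F\|_{B_4}.$$
\end{lemma}
\begin{proof}
The Lax--Milgram theorem gives a solution $V'$ of the same problem which vanishes on $|X|=4$. The real and imaginary parts of its energy identity give $\|V'\|+(1+|\omega|)\|v'\|\le C\|F\|_{B_4}$. So we may assume $F=0$ and $\|V\|_{B_4^+}=1$.

Then $\|\nabla(\chi V)\|=\|V\nabla\chi\|$ for real cutoffs $\chi$. By difference quotients the same holds for $\partial_x^\alpha V$. Iteration over $|\alpha|+1$ nested half balls gives
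\begin{equation}\label{tang}
\|\partial_x^\alpha V\|_{B_3^+}+\|\nabla\partial_x^\alpha V\|_{B_3^+}\le C^{|\alpha|+1}|\alpha|!,
\end{equation}
uniformly in $\omega$. By \eqref{trace} and \eqref{robin}, $(1+|\omega|)\partial^\alpha v$ obeys the same bound in $H^{-1}(B_{5/2})$. Hence $(1+|\omega|)v$ is analytic on $B_2$, with uniform bounds.

If the lemma fails, there are such solutions $V_j$ with $\|V_j\|_{B_1^+}\ge\eps$ and $(1+|\omega_j|)\|v_j\|_{E_j'}\to0$. Along a subsequence, $(1+|\omega_j|)v_j$ converges uniformly on $B_2$ to an analytic function. This function is zero, since each of its sublevel sets has measure at least $\gamma|B_1|$. We may also assume that $V_j\to V$ weakly in $H^1(B_3^+,m\d X)$ and strongly in $L^2(B_1^+,m\d X)$. The limit satisfies \eqref{tang} and ${\rm div}(m\nabla V)=0$, and $V=m\partial_yV=0$ on $B_2\times\{0\}$. Thus on $B_1\times(0,1)$,
$$V(x,y)=-\int_0^y\frac1{m(t)}\int_0^tm(t')\Delta_xV(x,t')\d t'\d t.$$
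Iterating $k$ times and using \eqref{tang}, we get
$$\|V(\cdot,y)\|_{B_1}\le\frac{C^{k+1}(2k)!\,y^{2k}}{\prod_{i=1}^k2i(2i-s)}\le(C'y)^{2k}.$$
So $V$ vanishes on an open set, and by interior analyticity $V=0$. This contradicts $\|V\|_{B_1^+}\ge\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-LS}}]
Tile $\R^n$ by the cubes $Q_j=x_j+[-\rho,\rho]^n$. After a fixed dilation we may assume $|E\cap Q_j|\ge\gamma|Q_j|$ for all $j$. From \eqref{cacc} and $0<\psi\le1$,
$$\|v\|^2\le C\mu\sum_jS(x_j,1/2)^2,\qquad\sum_jS(x_j,9)^2\le C\|v\|^2.$$
Call $j$ good if $S(x_j,9)^2\le C_2\mu S(x_j,1/2)^2$. For large $C_2$,
\begin{equation}\label{good}
\|v\|^2\le C\mu\sum_{j\ \rm good}S(x_j,1/2)^2.
\end{equation}

Fix a good $j$ and put $n_k=\langle N(\cdot,\vartheta^k)\rangle_{Q_j}$. Then $n_0\le C\mu$. By \eqref{scale} and Lemma \ref{lem-contr}, applied on the subcubes of side $2\rho\vartheta^k$, we have $n_{k+1}\le qn_k+C(1+\vartheta^k\mu)$. Also $N(x;\vartheta^{k+1},\vartheta^k)\le CN(x,\vartheta^k)+C(1+\vartheta^k\mu)$ by \eqref{mono}. It follows that
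$$n_k\le C(1+q^k\mu),\qquad\langle N(\cdot\,;\vartheta^k,1)\rangle_{Q_j}\le C(\mu+k).$$
Let $0<\delta\le\rho$, let $k$ be the least integer with $q^k\mu\le\delta$, and put $r=\vartheta^k$. Then $r\mu\le\delta$ and $k\le C_\delta\mu$. By Fubini's theorem, the mean of $|E\cap B_r(x)|/|B_r|$ over $Q_j$ is at least $2\gamma_1$, where $\gamma_1=2^{-n-1}\gamma$. So this ratio is at least $\gamma_1$ on a fraction $\gamma_1$ of $Q_j$. By Chebyshev's inequality there is $x\in Q_j$ with
$$|E\cap B_r(x)|\ge\gamma_1|B_r|,\qquad N(x,r)\le N_0,\qquad S(x_j,1/2)\le e^{C_\delta\mu}S(x,r),$$
where $N_0$ is independent of $\delta$ and $\mu$.

Let $\tilde v=v(x+r\,\cdot)$, and let $\tilde U,\tilde S,\tilde E$ be the corresponding rescaled objects. The function $F=(\Lambda^s+ir^s\im z)\tilde v$ satisfies $|F|\le2\delta|\tilde v|$, so $\|F\|_{B_4}\le C\delta\tilde S(8)$ by \eqref{cacc}. Given $\Xi\ge1$, apply Lemma \ref{lem-base} at the points of $\Omega$ where $|z|\le\Xi$. This gives
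$$\tilde S(1)\le(\eps+C_\eps\delta)e^{N_0}\tilde S(1)+C_\eps\Xi\|\tilde v\|_{\tilde E\cap B_1}+\Xi^{-1}\|z\tilde U\|_{B_1^+}.$$
Choose $\eps$ and then $\delta$ so that the first term on the right is absorbed. Scaling back, we get
$$S(x_j,1/2)\le e^{C\mu}\big(\Xi\|v\|_{E\cap B_r(x)}+\Xi^{-1}\|zU\|_{B_r^+(x)}\big).$$
The balls obtained for different $j$ have bounded overlap. By Plancherel's theorem $\|(\im z)v\|\le\|(\Lambda^s+z)v\|$, so $\|zU\|_{\{y<1\}}\le C\|zv\|\le C\mu^s\|v\|$. Hence \eqref{good} gives
$$\|v\|\le e^{C_3\mu}\big(\Xi\|v\|_E+\Xi^{-1}\|v\|\big).$$
Taking $\Xi=2e^{C_3\mu}$ finishes the proof.
\end{proof}

\section{Observability inequalities for bounded potentials}

Put $M=\|a\|_\infty$ and $G(x)=(1+|x|^2)^{-(n+s)/2}$. The singular integral formula for $\Lambda^s$ shows that $|\Lambda^sG|\le CG$. The kernel of $e^{-t\Lambda^s}$ satisfies $0\le p_t(x)\le Ct(t^{1/s}+|x|)^{-n-s}$; see \cite{BG}. Iteration of Duhamel's formula gives
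\begin{equation}\label{dom}
|u(t)|\le e^{Mt}p_t*|u_0|,\qquad\|u(t)\|\le e^{M(t-t')}\|u(t')\|\quad(t'\le t).
\end{equation}

\begin{proposition}\label{prop-step}
Let $E$ be thick. There are $C_1,C_2$, depending only on $n,s,E$, such that if $0<\delta\le\min\{1,T\}$ and $\mu\ge C_2(\delta^{-\frac1{s-1}}+M^{\frac2{2s-1}}+M\delta)$, then
$$\|u(\delta)\|^2\le e^{C_1\mu}\int_0^\delta\|u(t)\|_E^2\d t+e^{-C_1\mu}\|u_0\|^2.$$
\end{proposition}
\begin{proof}
Let $C_1=2C_*+6$, $\tau=16C_1\mu$ and $\varphi(t)=\tau(t/\delta-1/2)^2$. Take a cutoff $\chi(t)$, equal to $1$ on $[\delta/4,3\delta/4]$ and supported in $[\delta/8,7\delta/8]$, with $|\chi'|\le C/\delta$. Put $w=\chi e^{-\varphi}u$ and $h=\delta\tau^{-1/2}$. Choose finitely many real $\eta_j\in C_c^\infty(t_j-h,t_j+h)$, with $t_j\in[0,\delta]$, so that $\sum\eta_j^2=1$ on $[0,\delta]$ and $\sum|\eta_j'|^2\le Ch^{-2}$. On $\R\times\R^n$,
$$(\partial_t+\Lambda^s+\varphi'(t_j))(\eta_jw)=(a+\varphi'(t_j)-\varphi')\eta_jw+\eta_j'w+\eta_j\chi'e^{-\varphi}u.$$
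The right side is in $L^2$, and hence so is $\Lambda^s(\eta_jw)$.

Let $\Omega$ consist of the pairs $(\omega,j)$, $\omega\in\R$, and one extra atom $*$ of mass $1$. Let $v(x,\omega,j)$ be the unitary Fourier transform in $t$ of $\eta_jw$, and let $z(\omega,j)=i\omega+\varphi'(t_j)$. On the atom put $z(*)=0$ and
$$v(\cdot,*)=\delta^{-n-1}e^{M\delta-\tau/16}\,G*|u_0|.$$
Since $p_t\le C\delta^{-n/s}G$ for $\delta/8\le t\le\delta$, \eqref{dom} gives $\|\chi'e^{-\varphi}u(\cdot,x)\|_{L^2_t}\le Cv(x,*)$. Therefore
$$|\re z|\le\tau/\delta,\qquad|(\Lambda^s+z)v(x)|\le C(M+\sqrt\tau/\delta)|v(x)|.$$
If $C_2$ is large, then $v\in\mathcal V_\mu$, and Theorem \ref{thm-LS} yields
$$\int\|w(t)\|^2\d t\le e^{2C_*\mu}\Big(\int_0^\delta\|u(t)\|_E^2\d t+C\delta^{-2n-2}e^{2M\delta-\tau/8}\|u_0\|^2\Big).$$
Since $\varphi\le1$ for $|t-\delta/2|\le h$, the left side is at least $che^{-2M\delta}\|u(\delta)\|^2$. Finally $M\delta\le\mu$, and $Ch^{-1}\delta^{-2n-2}\le e^{2\mu}$ for large $C_2$. The claim follows.
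\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ob}}]
(i) We may replace $(0,T)$ by a final subinterval. Since $1/s\le2/(2s-1)$, it is enough to treat $T\le(1+M)^{-(s-1)/s}$. Then $MT\le T^{-1/(s-1)}$. Put
$$T_k=2^{-k(s-1)}T,\qquad\mu_k=2^kC\big(T^{-\frac1{s-1}}+M^{\frac2{2s-1}}\big).$$
For large $C$, Proposition \ref{prop-step} applies on $(T_{k+1},T_k)$ with $\mu=\mu_k$. It gives
$$e^{-C_1\mu_k}\|u(T_k)\|^2-e^{-C_1\mu_{k+1}}\|u(T_{k+1})\|^2\le\int_{T_{k+1}}^{T_k}\|u(t)\|_E^2\d t.$$
Summing over $k\ge0$ proves \eqref{cost}.

(ii) Fix $0\ne f\in C_c^\infty(\R^n)$ and let $u_0=f(\cdot-x_0)$. As long as $u(t)\ne0$, the quotient $q=\langle\Lambda^su,u\rangle/\|u\|^2$ satisfies $(\log\|u\|)'\ge-q-M$ and
$$\|u\|^2q'=-2\|(\Lambda^s-q)u\|^2+2\re\langle(\Lambda^s-q)u,au\rangle\le\tfrac12M^2\|u\|^2.$$
Hence $\|u(T)\|\ge c$ uniformly in $x_0$. By \eqref{dom}, $|u(t,x)|\le CG(x-x_0)$ for $t\le T$. So \eqref{obs} gives $\inf_{x_0}\int_EG(x-x_0)^2\d x>0$, which implies that $E$ is thick.
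\end{proof}

\begin{remark}\label{rem-sharp}
For $a=0$, $E=\{|x|>1\}$ and small $T$, one has $C_{\rm obs}\ge\exp(cT^{-1/(s-1)})$. To see this, let $|\xi_0|=\lambda$ and $k\in\mathbb N$. A $k$-fold mollification gives $\widehat u_0$, equal to $1$ on $B_{\lambda/4}(\xi_0)$ and supported in $B_{\lambda/2}(\xi_0)$, with $|\partial^\alpha\widehat u_0|\le(Ck/\lambda)^{|\alpha|}$ for $|\alpha|\le k$. By Cauchy's inequalities, $e^{-t|\xi|^s}$ obeys the same bounds there for all $t\ge0$. Thus $\|x_j^ku(t)\|\le C(Ck/\lambda)^k\lambda^{n/2}$. Taking $k=\lfloor c'\lambda\rfloor$ with $c'$ small, we get $\|u(t)\|_E\le Ce^{-c\lambda}\lambda^{n/2}$, while $\|u(T)\|\ge ce^{-T(2\lambda)^s}\lambda^{n/2}$. Now let $\lambda$ be a small multiple of $T^{-1/(s-1)}$.
\end{remark}

\begin{remark}\label{rem-one}
The inequality $\|u(T)\|\le C\|u(T)\|_E^\theta\|u_0\|^{1-\theta}$, proved under \eqref{ana} in \cite[Theorem 1.2]{WZ}, fails for bounded complex potentials. Let $f=f_1+if_2$, where $f_1,f_2\ge0$ are nonzero test functions with disjoint supports. Put $u=f+(T-t)\Lambda^sf$. Off the support of $f_j$ we have $-\Lambda^sf_j\ge cG$. Hence $|u|\ge c(T-t)G$ everywhere, and
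$$|\partial_tu+\Lambda^su|=(T-t)|\Lambda^{2s}f|\le C|u|.$$
So $u$ solves \eqref{heat} with a bounded potential, although $u(T)$ has compact support.
\end{remark}

\section{Failure of observability for large orders}

In this section $s$ is a large even integer, $P=\partial_t+(-\Delta)^{s/2}$, $K=\cot(\pi/s)$ and $\T=\R^3/(2\mathbb Z)^3$. For $0\ne p\in\R^3$, $\nu=p/|p|$ and a real symmetric matrix $A$, put
$$\mathcal F(p,A)=A(\nu,\nu)+K\min\{A(e,e):e\perp\nu,\ |e|=1\}.$$
Near a point where $\mathcal F(\nabla\ell,\nabla^2\ell)<0$, we shall find approximate solutions whose modulus touches $e^{-\ell}$ from below. We first construct such a weight $\ell$ which blows up on a set of positive measure.

\subsection{Construction of the weight}
In this subsection $c,C$ are absolute constants, and $C_K$ may depend on $K$. A smooth function $\ell$ on a closed cube of side $r$ is \emph{of type $(H,b)$} if on this cube
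$$\mathcal F(\nabla\ell,\nabla^2\ell)\le-H,\qquad|\nabla\ell|\ge Hr,\qquad|\nabla^2\ell|+r|\nabla^3\ell|\le bH.$$
Let $b_0$ be the power of $2$ in $[K^5,2K^5)$.

\begin{lemma}\label{lem-step}
Let $\ell$ be of type $(H,b)$ on a cube $Q$ of side $r$, where $b\ge b_0$ is a power of $2$. There are smooth $w^\pm\ge0$, supported in the interior of $Q$, with $r|\nabla^3w^\pm|\le e^Kb^CH$ and the following property. Divide $Q$ into cubes of side $rb^{-61}$. On each of them $w=\min\{w^+,w^-\}$ equals one of $w^\pm$, and $\ell+w$ is of some type $(H',b')$, where
\begin{itemize}
\item[(i)] $H/2\le H'\le e^Kb^{10}H$, and $H'\ge e^{cK}H$ for at least a fraction $c$ of the cubes;
\item[(ii)] $b'=b_0$, except for at most a fraction $C/K$ of the cubes, where $b'=b^{12}$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling we assume $r=H=1$.

{\bf Step 1.} Divide $Q$ into cubes of side $b^{-20}$. At the center of one of them, let $\nu_0$ be the direction of $\nabla\ell$, let $A_0=\nabla^2\ell$, and let $e_0$ realize the minimum in $\mathcal F$. Put $e_1=\nu_0\times e_0$. Let $\chi$ be a cutoff in this cube, equal to $1$ outside a boundary layer of relative width $1/K$. Take a smooth $1$-periodic $g\ge0$ with $g''=-1$ at distance at least $1/K$ from $\mathbb Z$, and with $|g|+|g'|\le C$, $|g''|\le CK$, $|g'''|\le CK^2$. Set
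$$w_1=b^{-70}\chi\,g(b^{40}x\cdot e_1),\qquad\ell_1=\ell+w_1.$$
Then $|\nabla\ell_1|\ge1/2$, the direction of $\nabla\ell_1$ is $\nu_0+O(b^{-19})$, and
$$\nabla^2\ell_1=A_0+\theta\,e_1\otimes e_1+O(b^{-9}),\qquad|\theta|\le b^{11},\qquad|\nabla^3\ell_1|\le b^{51}.$$
Since $e_1\perp\nu_0,e_0$, we get $\mathcal F(\nabla\ell_1,\nabla^2\ell_1)\le-1+CKb^{-8}\le-1/2$.

Divide further into cubes of side $b^{-60}$. Call such a cube regular if $\chi=1$ and $g''=-1$ throughout it. The other cubes form a fraction at most $C/K$. We add nothing more on them, and their subcubes have type $(1/2,b^{12})$.

{\bf Step 2.} Rescale a regular cube to $[-1/2,1/2]^3$ and multiply $\ell_1$ by $b^{110}$. In this normalization,
$$|\nabla\ell_1|\ge b^{50}/2,\qquad\nabla^2\ell_1=-e_1\otimes e_1+O(b^{-9}),\qquad|\nabla^3\ell_1|\le1.$$
Choose a coordinate vector $\mathbf e_i$ with $|\nu_0\cdot\mathbf e_i|\le3^{-1/2}$. Let $\chi_0$ be a fixed cutoff in the cube, equal to $1$ near $\{|x|\le1/3\}$. With $k=K/36$, put
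$$f^\pm=\exp\big(k(\tfrac19-|x|^2\mp4x_i)\big),\quad f=\min\{f^+,f^-\},\quad w_2^\pm=K^{-5}\chi_0f^\pm,$$
and let $w_2=\min\{w_2^+,w_2^-\}$ and $\ell_2=\ell_1+w_2$. On the half cube $\pm x_i\ge0$,
$$\nabla f=-kfy,\qquad\nabla^2f=f(k^2y\otimes y-2kI),\qquad y=2x\pm4\mathbf e_i,\quad4\le|y|\le6.$$

Where $f\le1$, we have $|\nabla^jw_2|\le CK^{j-5}$ for $j\le3$. Taking $e$ close to $e_1$ gives $\mathcal F(\nabla\ell_2,\nabla^2\ell_2)\le-K/2$.

Where $f\ge1$, we have $\chi_0=1$. The line $\R\mathbf e_i$ makes an angle less than $20^\circ$ with $y$ and more than $50^\circ$ with $\nabla\ell_1$. So $|\nabla\ell_2|\ge|\nabla w_2|/2\ge cK^{-4}f$. Taking $e$ orthogonal to both $y$ and $\nabla\ell_2$, we get
$$\mathcal F(\nabla\ell_2,\nabla^2\ell_2)\le K^{-5}f(36k^2-2kK)+CKb^{-9}\le-K^{-4}f.$$

Thus, with $f_*=\max\{f,1\}$, on both half cubes we have
$$\mathcal F(\nabla\ell_2,\nabla^2\ell_2)\le-K^{-4}f_*,\quad|\nabla\ell_2|\ge cK^{-4}f_*,\quad|\nabla^2\ell_2|+|\nabla^3\ell_2|\le Cf_*.$$
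On a subcube of side $1/b$, $f_*$ varies by at most a factor $2$. So $\ell_2$ is of type $(K^{-4}\min f_*,b_0)$ there. In the original normalization, $H'=b^{10}K^{-4}\min f_*$. Since $f\le e^K$ everywhere and $f\ge e^{cK}$ for $|x|\le1/100$, (i) follows. The functions $w^\pm$ are the sums of all the $w_1$ and all the $w_2^\pm$, scaled back.
\end{proof}

\begin{proposition}\label{prop-weight}
Let $\eps=1/20$ and let $K$ be large. There are a compact set $Z\subsetneq\T$ with $|Z|>0$ and a locally Lipschitz function $\ell\ge0$ on $\T\setminus Z$ with the following properties, where $d=\dist(\cdot,Z)$. First, $|\nabla\ell|\le C_Kd^{-C_K}$. Second, whenever $d(x)>0$ is small, $\ell(x)\ge1/d(x)$ and there are $H,p,A$ with
\begin{gather}
2H^{-\eps}\le d(x)\le H^{-1/C_K},\qquad H^{1-\eps}\le|p|\le H^C,\label{w1}\\
|A|\le H^{1+\eps},\qquad\mathcal F(p,A)\le-H,\label{w2}\\
\ell(x+y)\le\ell(x)+p\cdot y+\tfrac12A(y,y)+H^{1+\eps}|y|^3\quad\text{for }|y|\le H^{-\eps}.\label{w3}
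\end{gather}
\end{proposition}
\begin{proof}
The function $\ell_0=20-|x+\mathbf e_1|^2$ is positive and of type $(1,b_0)$ on $Q_0=[0,1]^3$. Apply Lemma \ref{lem-step} repeatedly, and denote by $w_Q$ the function added on a cube $Q$. A point $x\in Q_0$ lies in cubes $Q_k(x)$ of generation $k$ and side $r_k$. On $Q_k(x)$ the $k$th function $\ell_k$ has type $(H_k,b_k)$.

Regard $x$ as uniformly distributed in $Q_0$, and put $\beta_k=\log b_k$. By (ii),
$$\mathbb E[\beta_{k+1}^j\mid Q_k]\le\beta_0^j+\tfrac12\beta_k^j,\qquad j=1,2.$$
So $(\beta_k)$ is bounded in $L^2$. The strong law for martingale differences gives $\limsup k^{-1}\sum_{j\le k}\beta_j\le2\beta_0$ almost surely. It also shows that the steps with gain $e^{cK}$ in (i) have lower density at least $c$. Using the Borel--Cantelli lemma as well, we find that for almost every $x$ and all large $k$,
\begin{equation}\label{typ}
\prod_{j\le k}b_j\le K^{20k},\qquad e^{cKk}\le H_k\le e^{2Kk},\qquad\dist(x,\partial Q_k(x))\ge k^{-2}r_k.
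\end{equation}
Choose $k_0$ and a compact set $Z$ of positive measure on which \eqref{typ} holds for all $k\ge k_0$. Call a cube active if it meets $Z$, and put
$$\ell=\ell_0+\sum_{Q\ \rm active}w_Q.$$
The sum is locally finite off $Z$. Multiplying by a cutoff in $Q_0$ which equals $1$ near $Z$, we regard $\ell$ as a function on $\T\setminus Z$.

Let $x\notin Z$ be close to $Z$, fix a chain of cubes $Q_j(x)$, and let $Q_k(x)$ be the first inactive one. Then $k\to\infty$ as $d(x)\to0$, and $\ell=\ell_k$ on $Q_k(x)$. Put $H=H_k$, $p=\nabla\ell_k(x)$ and $A=\nabla^2\ell_k(x)$. Since $Q_{k-1}(x)$ is active,
$$e^{cKk}\le H\le e^{CKk},\qquad b_k+r_k^{-1}\le K^{Ck},\qquad|p|\le e^{CKk},\qquad d(x)\le2^{-k}.$$
We take $K$ so large that every factor $K^{Ck}$ in this proof is at most $H^\eps/2$. For $x_*\in Z$, the point $x$ is not interior to $Q_k(x_*)$. Hence
\begin{equation}\label{far}
|x-x_*|\ge k^{-2}r_k(x_*)\ge K^{-Ck}\ge2H^{-\eps}.
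\end{equation}
This proves \eqref{w1}, \eqref{w2} and the bound for $\nabla\ell$.

Let $B$ be the closed ball of radius $H^{-\eps}$ around $x$, and let $h=\lceil\sqrt k\rceil$. If an active cube $Q_j(x_*)$ meets $B$, then \eqref{far} gives $k^{-2}r_k(x_*)\le|x-x_*|\le4r_j(x_*)$, so $j<k+h$. Next, take $x_*\in Z\cap Q_{k-1}(x)$. Then $B$ lies within distance $4r_{k-1}<k^{-2}r_{k-h}$ of $x_*$, so $B\subset Q_{k-h}(x)$ by \eqref{typ}.

Therefore on $B$ we have $\ell=\ell_{k-h}+\sum w_Q$, where $Q\subset Q_{k-h}(x)$ runs over active cubes of generations $k-h,\dots,k+h-1$. By (i) and \eqref{typ}, the parameter $H_Q$ of such a cube satisfies
$$H_Q\le e^{2Kh}K^{Ck}H_{k-h}\le e^{2Kh}K^{Ck}2^hH\le K^{C'k}H$$
for large $k$. So the third derivatives of $\ell_{k-h}$ and of these $w_Q^\pm$ are at most $K^{Ck}H$. Replace each $w_Q$ by one of $w_Q^\pm$ which agrees with it on $Q_k(x)$. We obtain a smooth majorant of $\ell$ on $B$ which equals $\ell_k$ on $B\cap Q_k(x)$. At most $2h$ terms overlap, so Taylor's formula gives \eqref{w3}.

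Finally, take $y=-H^{-1/4}p/|p|$ in \eqref{w3}. Since $\ell\ge0$, we get $\ell(x)\ge H^{1/2}\ge1/d(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-no}}
From now on constants may depend on $s$ and $T$. Let $J$ be a large integer. Constants written $C_J$ may depend on $J$, while exponents $C$ do not.

\begin{lemma}\label{lem-packet}
For each $x\in\T\setminus Z$ there are three smooth functions $v_{x,i}$, $i=0,1,2$, supported in $\R\times B_{d(x)/2}(x)$, such that
\begin{equation}\label{packet}
|\partial_{t,x}^\alpha v_{x,i}|\le C_Jd^{-C}e^{-\ell},\qquad|\partial_{t,x}^\alpha Pv_{x,i}|\le C_Jd^Je^{-\ell},\qquad|\alpha|\le2s.
\end{equation}
Moreover, for every $t$, the $4\times3$ matrix with columns $(v_{x,i},\nabla v_{x,i})(t,x)$ has least singular value at least $C_J^{-1}d(x)^Ce^{-\ell(x)}$.
\end{lemma}
\begin{proof}
Write nearby points as $x+y$. If $d(x)$ is bounded below, take a cutoff times $1,y_1,y_2$. Otherwise let $H,p,A$ be as in Proposition \ref{prop-weight}. Let $e$ realize the minimum in $\mathcal F(p,A)$, with its sign chosen so that $A(\nu,e)\le0$. Put
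$$\xi=|p|(\nu+\sqrt{2K}e),\qquad\zeta=\xi+ip,\qquad\lambda=\zeta\cdot\zeta=2|p|^2(K+i).$$
Then $\arg\lambda=\pi/s$, so $\lambda^{s/2}$ is purely imaginary. Also $A(\xi,\xi)+A(p,p)\le-2H|p|^2$. Hence there is $\kappa\in[cH,CH^{1+\eps}]$ such that $A'=A+\kappa I$ satisfies $A'(\xi,\xi)+A'(p,p)=0$. This is the compatibility condition for a real symmetric matrix $R$ with $R\xi=A'p$ and $Rp=-A'\xi$. Since the angle between $\xi$ and $p$ and the ratio of their lengths are fixed, we may take $|R|\le C|A'|$. Thus $S=R+iA'$ satisfies $S\zeta=0$ and $|S|\le\Sigma:=CH^{1+\eps}$.

Permuting coordinates, assume $|\zeta_3|\ge|\zeta|/2$. By the Cauchy--Kovalevskaya theorem, solve $\nabla\Phi\cdot\nabla\Phi=\lambda/|\zeta|^2$ with $\nabla\Phi(0)=\zeta/|\zeta|$ and
$$\Phi=|\zeta|^{-1}\zeta\cdot y+(2\Sigma)^{-1}S(y,y)\quad\text{on }y_3=0.$$
Since $\nabla^2\Phi(0)\zeta=0=S\zeta$, we have $\nabla^2\Phi(0)=S/\Sigma$. Next solve
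$$2\nabla\Phi\cdot\nabla a_l+(\Delta\Phi)a_l=i\Delta a_{l-1},\qquad0\le l\le N,\quad a_{-1}=0.$$
On $y_3=0$ we prescribe $a_l=0$ for $l\ge1$, and $a_0=1$, $y_1$ or $y_2$ for the three functions. The data range over a compact set. So $\Phi$ and the $a_l$ are analytic on a fixed ball, with bounds depending only on $N$.

Put $L=|\zeta|/\Sigma\ge cH^{-2\eps}$ and $\tau=|\zeta|L\ge H^{1/2}$. With a cutoff $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, define
$$v_{x,i}(t,x+y)=e^{-\ell(x)-\lambda^{s/2}t}\chi(H^{1/4}y)h(y),\qquad h(y)=e^{i\tau\Phi(y/L)}\sum_{l=0}^N\tau^{-l}a_l(y/L).$$
We have $\tau\Phi(y/L)=\zeta\cdot y+\frac12S(y,y)+O(H^{1+3\eps}|y|^3)$. Since $3\eps<1/4$, \eqref{w3} gives
$$\ell(x)+\tau\im\Phi(y/L)\ge\ell(x+y)+cH|y|^2,\qquad|y|\le H^{-1/4}.$$
Each derivative costs at most a factor $H^C$. Terms in which $\chi$ is differentiated gain a factor $e^{-c\sqrt H}$. Moreover $(-\Delta)^{s/2}-\lambda^{s/2}$ is divisible by $\Delta+\lambda$, and
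$$(\Delta+\lambda)h=L^{-2}\tau^{-N}e^{i\tau\Phi(y/L)}(\Delta a_N)(y/L).$$
By \eqref{w1}, \eqref{packet} follows when $N$ is large in terms of $J$. At $y=0$, the three vectors $(h,\partial_1h,\partial_2h)$ are $(1,i\zeta_1,i\zeta_2)$, $(0,L^{-1},0)$ and $(0,0,L^{-1})$. This proves the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-no}}]
{\bf Step 1. A random superposition.} By \eqref{packet} and the bound for $\nabla\ell$, the lower bound in Lemma \ref{lem-packet} persists, up to a constant, on a ball of radius $C_J^{-1}d(x)^C$ around $x$. Cover $\T\setminus Z$ by such balls, with at most $C_J2^{Cj}$ centers in each layer $Y_j=\{2^{-j}<d\le2^{1-j}\}$. Let $u=\sum c_{x,i}v_{x,i}$, summed over these centers, where the $c_{x,i}$ are independent and uniform in the complex unit disc. Then
\begin{equation}\label{upper}
|\partial_{t,x}^\alpha u|\le C_Jd^{-C}e^{-\ell},\qquad|\partial_{t,x}^\alpha Pu|\le C_Jd^{J-C}e^{-\ell},\qquad|\alpha|\le2s.
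\end{equation}
Put $\Theta=e^\ell(|u|+|\nabla u|)$. Conditioning on all but three coefficients, we see that $\mathbb P(\Theta(t,x)\le\eta)\le C_Jd(x)^{-C}\eta^6$. Also $|\nabla_{t,x}\Theta|\le C_Jd^{-C}$. Using a net in the four variables $(t,x)$, we obtain
$$\mathbb P\Big(\inf_{[0,T]\times Y_j}\Theta\le\eta\Big)\le C_J2^{Cj}\eta^2,\qquad0<\eta\le1.$$
Thus almost surely each infimum is positive. By the Borel--Cantelli lemma it exceeds $2^{-Cj}$ for large $j$. We fix coefficients for which
\begin{equation}\label{lower}
|u|+|\nabla u|\ge C_J^{-1}d^Ce^{-\ell}\quad\text{on }[0,T]\times(\T\setminus Z).
\end{equation}

{\bf Step 2. Correction near the zeros.} Write $u=u_1+iu_2$ with $u_1,u_2$ real, and put
$$D=|\nabla u_1|^s+|\nabla u_2|^s+|u|^s,\qquad\gamma=-\frac{(-1)^{s/2}Pu}{s!\,D},\qquad w=\gamma(u_1^s+u_2^s).$$
These functions are smooth off $Z$, since $s$ is even. By \eqref{upper} and \eqref{lower}, $|\partial_{t,x}^\alpha\gamma|\le C_Jd^{J-C}e^{(s-1)\ell}$ for $|\alpha|\le s$. In $P(\gamma u_j^s)$ every term contains an undifferentiated factor $u_j$, except $(-1)^{s/2}s!\,\gamma|\nabla u_j|^s$. The two exceptional terms and $Pu$ add up to $|u|^sPu/D$. Hence
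$$|P(u+w)|+|w|\le C_Jd^{J-C}|u|.$$
Fix $J>C$. Then $|w|\le|u|/4$ near $Z$. The same holds near the zeros of $u$, because $w=O(|u|^s)$ locally. So there is a smooth $\theta$ with values in $[0,1]$, equal to $1$ outside a compact subset of $\{u\ne0\}$, with $\theta|w|\le|u|/2$. The function $\tilde u=u+\theta w$ satisfies
$$|P\tilde u|\le C_J|u|\le2C_J|\tilde u|.$$
Since $\ell\ge1/d$ near $Z$, the derivatives of $\tilde u$ up to order $s$ vanish faster than any power of $d$. So $\tilde u$ extends by zero to a $C^s$ function on $[0,T]\times\T$. By \eqref{lower}, $\tilde u(T)\not\equiv0$. Put $a=P\tilde u/\tilde u$ where $\tilde u\ne0$, and $a=0$ elsewhere. Lifting to $\R^3$ proves (i).

{\bf Step 3. Passage to $L^2(\R^n)$.} Regard $\tilde u$ and $a$ as functions on $\R^n$, independent of $x_4,\dots,x_n$. Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and put $u_R=\chi(x/R)\tilde u$. Then $u_R=0$ on $E$, $\|u_R(T)\|\ge cR^{n/2}$ and $\|(P-a)u_R(t)\|\le CR^{n/2-1}$. By the energy inequality, the solution of \eqref{heat} with initial value $u_R(0)$ differs from $u_R$ by $O(R^{n/2-1})$ in $L^2(\R^n)$, uniformly on $[0,T]$. Letting $R\to\infty$ contradicts \eqref{obs}. This proves (ii).
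\end{proof}

\end{document}
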